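\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\rightsquigarrow}

\begin{document}

\title{Functoriality of the odd Khovanov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
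We prove that the odd Khovanov stable homotopy type is functorial for link cobordisms in $\RR^3\times[0,1]$, orientable or not. The induced homotopy class is well defined up to sign and a canonical involution, and we show that the involution cannot be removed from this statement. The proof uses no tangle invariants, and it applies at the same time to the even and unified Khovanov spectra.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology has two integral forms, the original even one~\cite{Kho00} and the odd one of Ozsv\'ath, Rasmussen and Szab\'o~\cite{ORS}, and each has been refined to a stable homotopy type~\cite{LS14,HKK,SSS}. A link cobordism in $\RR^3\times[0,1]$, presented as a movie, induces a map in each of these four theories. In three of them the map is known to be an isotopy invariant up to sign. This is due to Jacobsson, Khovanov and Bar-Natan for even homology~\cite{Jac,Kho06,BN}, to Lawson, Lipshitz and Sarkar for the even spectrum~\cite{LLS22}, and to Migdail and Wehrli for odd homology~\cite{MW} (see also~\cite{Spy}). For the odd spectrum, Sarkar, Scaduto and Stoffregen constructed the maps but left open whether they are well defined~\cite{SSS}. In this paper we settle the remaining case.

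The proof for the even spectrum goes through spectral arc algebras and their modules. We know of no odd counterpart of these; already the odd arc algebras are associative only up to signs~\cite{NP}. We work instead with closed diagrams. Let $G=\{1,\xi\}$ be the group of order two. Putyra's unified Khovanov complex~\cite{Put} is the totalization of a cube $C(D)$ of free $\Z[G]$-modules, and this cube lifts uniquely to the Burnside category $\B_\xi$ of free $G$-sets (Sections~\ref{sec:burnside}--\ref{sec:cube}). Any sum-preserving functor
\[
\Phi\colon\B_\xi\to\Cat
\]
to a stable $\infty$-category therefore gives an object $X(D)$ of $\Cat$, with an involution $\xi$. The odd and even spectra arise in this way. So does a finite spectrum $Y(D)$ whose homology is unified Khovanov homology.

For disjoint diagrams $K$ and $L$ there is a pairing
\[
\mu\colon Y(K)\otimes X(L)\to X(K\amalg L),
\]
which is compatible with moves performed on $K$ (Sections~\ref{sec:local} and~\ref{sec:properties}). Using it, we show that a movie supported in a disk, starting at a crossingless tangle $a$ and ending at a tangle $T$, induces a map which is determined by a single element of
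\[
\pi_*Y(T\cup\overline a),
\]
whatever the diagram looks like outside the disk (Proposition~\ref{prop:locality}). For the Carter--Saito movie moves, $T\cup\overline a$ is an unlink, and the element can be read off from homology. This argument is modeled on Khovanov's description of the projective modules over the arc algebra~\cite{Kho02}, and we use Bar-Natan's device of canceling crossings at the boundary of the disk~\cite{BN}. Functoriality proofs for homology theories which, like ours, are phrased in terms of closed diagrams appear in~\cite{BHL,Sal,MW}.

Our main result is that the map of odd Khovanov spectra
\[
\X_o(\Sigma)\colon\X_o^{j+\chi(\Sigma)}(L')\to\X_o^j(L)
\]
induced by an oriented cobordism $\Sigma$ from $L$ to $L'$ depends only on the isotopy class of $\Sigma$, up to homotopy and multiplication by $\pm1$ or $\pm\xi$ (Theorem~\ref{thm:main}, Section~\ref{sec:cobordisms}). The same holds for every $\Phi$ and, with different grading shifts, for non-orientable cobordisms. On odd homology $\xi$ acts by $-1$, so one might expect the ambiguity to be only a sign. It is not. On the odd spectrum of the trefoil, $\xi$ differs from $-1$ by a Hopf map, and it follows that no normalization of the cobordism maps is functorial up to sign (Theorem~\ref{thm:sharp}, Section~\ref{sec:involution}).

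\section{The equivariant Burnside category}\label{sec:burnside}

Let $R=\Z[G]$. Evaluating at $\xi=\pm1$ shows that the units of $R$ are $\pm1$ and $\pm\xi$.

Write $\B$ for the $2$-category of finite sets, finite correspondences, and isomorphisms of correspondences. Write $\B_\xi$ for its analogue in which all sets carry free $G$-actions and all maps are equivariant. We regard both as $\infty$-categories; in both, disjoint union is the direct sum. The \emph{matrix} of a correspondence $U\leftarrow A\to V$ records the number of elements of $A$ over each point of $V\times U$. In $\B_\xi$ it is an $R$-linear map $\Z[U]\to\Z[V]$.

We will use the following universal property.

\begin{proposition}[{\cite[Theorem 1.1, $m=0$]{Har}}]\label{prop:universal}
If $\mathscr D$ is a semiadditive $\infty$-category, then evaluation at the one-point set is an equivalence from the $\infty$-category of sum-preserving functors $\B\to\mathscr D$ to $\mathscr D$.
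\end{proposition}

In particular, there is a functor $\Sph$ from $\B$ to the $\infty$-category $\Sp$ of spectra, taking $A$ to a wedge of spheres indexed by $A$.

\begin{definition}
A \emph{coefficient functor} is a functor $\Phi\colon\B_\xi\to\Cat$ to a stable $\infty$-category which preserves finite direct sums.
\end{definition}

The element $\xi$ is a natural automorphism of the identity of $\B_\xi$, and hence of $\Phi$. Recall that $\Cat$ is tensored over finite spectra. Applying Proposition~\ref{prop:universal} with $\mathscr D=\mathrm{Fun}(\B_\xi,\Cat)$ gives an equivalence
\begin{equation}\label{eq:linear}
\Phi(A\times U)\simeq\Sph(A)\otimes\Phi(U),
\end{equation}
natural in $(A,U)\in\B\times\B_\xi$.

\begin{example}
Forgetting the action and applying $\Sph$ is a coefficient functor, which we also call $\Sph$. So is $U\mapsto\Z[U]$, with values in the derived category of $R$. Reversing correspondences identifies $\B_\xi$ with its opposite, so every coefficient functor $\Phi$ has a \emph{transpose} $\Phi^t\colon\B_\xi\to\Cat^\op$.
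\end{example}

\begin{example}\label{ex:box}
Fix $l\geq0$. For $k\geq l$, let $\xi$ act on $J^k=[-1,1]^k$ by reflecting the first $l$ coordinates. Let $\B_\xi^k$ be the following topological category. Its objects are those of $\B_\xi$. A morphism $U\to V$ is a $G$-invariant finite set of sub-boxes of $U\times J^k$ with disjoint interiors, equivariantly labeled by elements of $V$. To compose, fill each box labeled $p$ with a rescaled copy of the boxes in $\{p\}\times J^k$.

Forgetting the positions of the boxes is a functor $\B_\xi^k\to\B_\xi$. On morphism spaces, its homotopy fibers are products of configuration spaces of boxes in $J^k$, which are $(k-2)$-connected. So $\B_\xi$ is the colimit of the $\B_\xi^k$. Collapsing the complement of the boxes makes
\[
U\mapsto\bigl(U_+\wedge J^k/\partial J^k\bigr)/G
\]
a functor from $\B_\xi^k$ to based spaces, and increasing $k$ suspends this functor. Desuspending $k$ times and passing to the colimit gives a coefficient functor $\Phi_l\colon\B_\xi\to\Sp$. It takes the free orbit to the sphere spectrum, on which $\xi$ has degree $(-1)^l$.

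After one chooses orbit representatives, the collapse maps for $l=1$ are the signed box maps of~\cite[Section~4]{SSS}, in which a negative box is glued by a reflection. The realization defined there is the iterated mapping cone of a cube lifted to $\B_\xi^k$, so it agrees with the iterated mapping cone of $\Phi_1$ applied to the cube.
\end{example}

\section{Thin cubes}\label{sec:thin}

For a finite set $N$, let $2^N$ be the poset of subsets of $N$, with arrows pointing from smaller subsets to larger ones.

\begin{definition}
A \emph{based cube} is a commutative cube $P$ of $R$-modules, indexed by $2^N$, with $P_v=\Z[B_v]$ for given finite free $G$-sets $B_v$. The elements of $B_v$ are the \emph{generators}. The cube is \emph{thin} if, in these $\Z$-bases, every composite of one, two or three edge maps has all of its entries in $\{0,1\}$.
\end{definition}

The next proposition isolates the reason that the odd Burnside functor of~\cite{SSS} involves no choice of matchings.

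\begin{proposition}\label{prop:lift}
A thin cube lifts to a functor $2^N\to\B_\xi$, uniquely up to a unique isomorphism which is the identity on the sets $B_v$.
\end{proposition}

\begin{proof}
We use~\cite[Proposition~4.3]{LLS17}. Suppose we are given a finite set for each vertex, a correspondence for each edge, and an isomorphism between the two composites around each $2$-face. Suppose also that for each $3$-face, the six resulting isomorphisms form a commuting hexagon. The cited result says that these data extend to a functor $2^N\to\B$. The extension assigns to each arrow the fiber product along a chosen maximal chain, and its structure maps are composites of the given isomorphisms. So it is equivariant if the data are.

Two correspondences with the same $\{0,1\}$-matrix are related by exactly one isomorphism, which is equivariant if they are. Hence a thin cube determines the edge correspondences and the face isomorphisms, and the hexagons commute. Given two lifts, there is a unique isomorphism between them over each edge, and these are compatible with the $2$-faces. Any two maximal chains with the same endpoints differ by moves across $2$-faces, so these isomorphisms extend uniquely to all arrows.
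\end{proof}

\begin{definition}
The \emph{realization} $\Phi(P)$ of a thin cube $P$ is the total fiber of the composite of its lift with $\Phi$.
\end{definition}

A map of thin cubes is \emph{thin} if it forms a thin cube of one more dimension. It is \emph{simple} if it takes each generator to a generator or to zero. Write $\Tot(P)$ for the total cochain complex of $P$, with $P_v$ in degree $|v|$. We record the properties of realization that we need.

\begin{enumerate}[label=(T-\arabic*),leftmargin=*]
\item\label{T:maps} By Proposition~\ref{prop:lift}, a thin map $\varphi$ induces a well-defined homotopy class $\Phi(\varphi)$. It commutes with $\xi$, and $\Phi(\xi\varphi)=\xi\Phi(\varphi)$. A commutative square of maps which forms a thin cube induces a homotopy commutative square.

\item\label{T:simple} A simple map $P\to Q$ between thin cubes is thin. Indeed, a composite which involves the new direction can be rewritten as the simple map followed by at most two edges of $Q$. In particular, a commutative square of thin maps with two parallel simple sides forms a thin cube.

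\item\label{T:face} If $P$ vanishes outside a face with initial vertex $v$, then $\Phi(P)$ is the $|v|$-fold desuspension of the realization of that face. The identification is natural, and canonical up to sign.

\item\label{T:homology} Filtering by $|v|$ shows that $H_{-i}(\Sph(P))\cong H^i(\Tot(P))$, naturally. For any object $W$ of $\Cat$, the same filtration gives a finite spectral sequence from
\[
\Tot(P)\otimes_R[W,\Sigma^*\Phi(G)]
\]
to $[W,\Sigma^*\Phi(P)]$. A bounded acyclic complex of free $R$-modules is contractible, so $\Phi(P)\simeq0$ if $\Tot(P)$ is acyclic. Applying this to mapping cones, a thin quasi-isomorphism induces an equivalence for every $\Phi$.

\item\label{T:product} Let $P\boxtimes Q$ be the cube $(v,w)\mapsto P_v\otimes_\Z Q_w$, with $G$ acting on the second factor only. It is thin, and its lift is the product of the lifts. By~\eqref{eq:linear},
\[
\Phi(P\boxtimes Q)\simeq\Sph(P)\otimes\Phi(Q),
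\]
naturally for thin maps of $P$.
\end{enumerate}

From now on, a map between realizations may have any degree. We write $f\doteq g$ if $f\simeq ug$ for a unit $u$ of $R$. All of our maps commute with $\xi$, so this relation respects composition.

\section{The unified Khovanov cube}\label{sec:cube}

We recall the unified theory, following~\cite{ORS,Put} and~\cite[Section~2]{SSS}. For a closed $1$-manifold $Z$ in the plane, let $\Lambda(Z)$ be the $R$-algebra with one variable $x_c$ for each circle $c$ of $Z$, subject to
\[
x_c^2=0,\qquad x_cx_{c'}=\xi x_{c'}x_c\quad(c\neq c').
\]
The nonzero monomials and their multiples by $\xi$ form a free $G$-set, which is a $\Z$-basis.

Let $D$ be a link diagram, with an arrow chosen at each crossing, and let $D_v$ be its resolution at the vertex $v$. Each edge $e$ of the cube has a map $d_e$. For a merge, $d_e$ is the algebra map which identifies the two variables. For a split of $c$ into $c'$ and $c''$, ordered by the arrow,
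\[
d_e(y)=(x_{c'}+\xi x_{c''})\,\tilde y,
\]
where $\tilde y$ is obtained from $y$ by replacing $x_c$ with $x_{c'}$.

The two composites around a $2$-face differ by a factor $\psi\in G$. This factor is unique except for the \emph{ladybug} faces, where a circle is split and then merged again. These come in two types, X and Y, distinguished by the position of the circle and its two arrows in the oriented $2$-sphere. Reversing one arrow changes the type. Declare $\psi$ to be $\xi$ on type X and $1$ on type Y. (The opposite convention works equally well.) Then $\psi$ is a cocycle~\cite[Lemma~2.1]{ORS}.

\begin{definition}
A \emph{Khovanov cube} $C(D)$ is the based cube with modules $\Lambda(D_v)$ and edge maps $\epsilon_ed_e$, for some $G$-valued $1$-cochain $\epsilon$ with $\delta\epsilon=\psi$.
\end{definition}

Away from the ladybug faces, the condition on $\epsilon$ says only that the cube commutes. A face of a Khovanov cube is a Khovanov cube for a partial resolution. Let $\sigma(v)$ be the number of splits along a path from the initial vertex to $v$; counting circles shows that it is independent of the path. Multiplying every split map by $\xi$ changes $\epsilon$ by the coboundary of $\xi^\sigma$, so it produces another Khovanov cube.

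\begin{lemma}\label{lem:thin}
Khovanov cubes are thin.
\end{lemma}

\begin{proof}
Consider a composite of at most three edges. Its cobordism has total genus $g\leq1$. Let $p+q\xi$, with $p,q\geq0$, be an entry of its matrix over $R$. Then $p+q$ is an entry of the even Khovanov map, so it is $0$ or $2^g$. This settles the case $g=0$.

At $\xi=-1$, the image of the composite consists of multiples of an exterior product with one factor for each split. Each factor is a difference $x_c-x_{c'}$, for outgoing circles $c,c'$ on the component containing that split. A component of genus one with $o$ outgoing circles contains $o$ splits, while its differences span a group of rank $o-1$. So if $g=1$ the product vanishes, and $p=q\leq1$.
\end{proof}

Call two maps of cubes \emph{proportional} if at each vertex they differ by an element of $G$.

\begin{lemma}\label{lem:rigid}
Suppose that no edge map of $P$ is fixed by multiplication by $\xi$. Then two proportional isomorphisms $P\to Q$ differ by a single element of $G$.
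\end{lemma}

\begin{proof}
Their ratio is an automorphism $(u_v)$ of $P$ with $u_v\in G$. For an edge map $d\colon P_v\to P_w$ we have $u_wd=u_vd$, so $u_v=u_w$.
\end{proof}

The hypothesis holds for Khovanov cubes and for their tensor products over $R$. Reversing an arrow does not change the collection of Khovanov cubes of $D$, since it can be compensated for in $\epsilon$. Two choices of $\epsilon$ differ by a coboundary. So any two Khovanov cubes of $D$ are related by an isomorphism proportional to the identity, and by Lemma~\ref{lem:rigid} it is unique up to $\xi$. We use these isomorphisms without further comment.

\begin{definition}
Given a coefficient functor $\Phi$, let $X(D)=\Phi(C(D))$. Let $Y(D)=\Sph(C(D))$.
\end{definition}

If $D$ is oriented, with $n_\pm$ positive and negative crossings, then a generator $y$ at $v$ has gradings
\[
i=|v|-n_-,\qquad j=|\pi_0(D_v)|-2\deg y+|v|+n_+-2n_-.
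\]
The cube splits according to $j$, and hence so do $X(D)$ and $Y(D)$. The cohomology $H(D)$ of $\Tot(C(D))$ is the unified Khovanov homology.

A total fiber in $\Sp^\op$ is an iterated mapping cone in $\Sp$. So, by Example~\ref{ex:box}, taking $\Phi=\Phi_1^t$ and shifting by $n_-$ gives the odd Khovanov spectrum $\X_o=\bigvee_j\X_o^j$ of~\cite{SSS}. Likewise $\Phi_0^t$ gives the even spectrum, on which $\xi$ is the identity, and $\Sph^t$ gives the spectrum underlying the unified one. In these three cases, the direction of each map below is reversed when it is read in $\Sp$.

\section{Local maps}\label{sec:local}

Let $T$ be a tangle diagram in a disk $\Delta$. An \emph{outer diagram} is a tangle diagram $O$ in the complement of $\Delta$ with the same endpoints as $T$.

A \emph{state} $s$ of $T$ is a resolution of the crossings of $T$, together with a subset of the closed circles of that resolution. Write $a_s$ for the arcs of the resolution, and $x_s$ for the product, in some order, of the variables of the chosen circles. Every generator of $C(T\cup O)$ has a state, which records its resolution in $\Delta$ and the closed circles in $\Delta$ whose variables it contains. The edges at crossings of $O$ preserve states.

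A set of states is \emph{closed} if, for every $O$, the corresponding generators span a subcube. A \emph{marked tangle} is a pair $(T,S)$ where $S$ is the difference of two nested closed sets. For example, $S$ may be a single state. The generators with states in $S$ span a subquotient $C((T,S)\cup O)$. It is thin, because its matrices are submatrices of those of $C(T\cup O)$. We identify $T$ with the marked tangle having all of its states.

\begin{definition}
The \emph{basic maps} in $\Delta$ are the following maps of cubes, defined for every $O$.
\begin{enumerate}[label=(B-\arabic*),leftmargin=*]
\item\label{B:isotopy} The isomorphism induced by a planar isotopy supported in $\Delta$.
\item\label{B:sub} For $S_0$ the intersection of $S$ with a closed set, the inclusion $(T,S_0)\to(T,S)$ and the projection $(T,S)\to(T,S\setminus S_0)$.
\item\label{B:state} For a state $s$, the isomorphism $a_s\to(T,\{s\})$ proportional to $y\mapsto x_sy$.
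\item\label{B:saddle} For a saddle from $T_0$ to $T_1$, the following map. Let $T^+$ be the diagram with one extra crossing whose $0$- and $1$-resolutions are $T_0$ and $T_1$, and regard $C(T^+\cup O)$ as a map between two of its faces.
\end{enumerate}
\end{definition}

In~\ref{B:state} we identify a cube supported on a face with that face, as in~\ref{T:face}. The isomorphism exists because multiplication by $x_s$ commutes with merges, and commutes with all splits up to the same factor $\xi^{\deg x_s}$. It therefore identifies the target with a Khovanov cube of $a_s\cup O$. By Lemma~\ref{lem:rigid}, it is unique up to $\xi$.

The first three kinds of basic map are simple, and the last is thin by Lemma~\ref{lem:thin}. Each induces a map of realizations which is well defined up to a unit.

\begin{definition}
An \emph{elementary move} is a sequence of basic maps in one disk, starting and ending at unmarked tangles. A basic map may be traversed backward in the sequence if it is a quasi-isomorphism for every $O$. A \emph{local map} $f\colon T\loc T'$ in $\Delta$ is a sequence of elementary moves in subdisks of $\Delta$.
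\end{definition}

By~\ref{T:homology}, a local map induces maps
\[
f_O\colon X(T\cup O)\to X(T'\cup O)
\]
for all $O$ and all $\Phi$, each well defined up to a unit and homogeneous for the gradings. We write $f\doteq g$ if $f_O\doteq g_O$ for all $O$ and $\Phi$.

\begin{example}\label{ex:birth}
A crossingless circle $c$ has two states, both closed. Composing~\ref{B:state} with the inclusions gives elementary moves $b_1,b_x\colon\varnothing\loc c$, proportional to $y\mapsto y$ and $y\mapsto x_cy$. Together they exhibit $X(c\cup O)$ as the sum of two copies of $X(O)$. The \emph{birth} map is $b_1$. The \emph{death} map is the projection to the second summand, so it is proportional to $y+x_cy'\mapsto y'$.
\end{example}

For Reidemeister moves we quote the cancellations used to prove the invariance of the spectra. They were found in~\cite[Propositions~6.2--6.4]{LS14} and carried over to the unified theory in~\cite[Section~5.3]{SSS}. Each of them pairs off generators along a merge or split of a closed circle inside the disk, so it is described in terms of states.

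\begin{proposition}[\cite{LS14,SSS}]\label{prop:reid}
Let $T$ be a Reidemeister I kink, a Reidemeister II tangle, or the braid $\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$, and let $a$ be the crossingless tangle isotopic to $T$. One can pass from $T$ to a marked tangle $(T,\{s\})$ with $a_s=a$ by repeatedly discarding a set of states which, for every $O$, spans an acyclic subcube or an acyclic quotient cube. For oriented diagrams, the resulting isomorphism $H(a\cup O)\cong H(T\cup O)$ preserves both gradings.
\end{proposition}

This gives an elementary move $a\loc T$, which can be run in either direction. Every Reidemeister III move is a composite, within its disk, of Reidemeister II moves and the braid move above. So every Reidemeister move gives a local map which induces equivalences. We will see in Section~\ref{sec:cobordisms} that it does not depend on the cancellations or on the decomposition.

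\section{Properties of local maps}\label{sec:properties}

\begin{proposition}\label{prop:far}
Local maps in disjoint disks commute up to a unit.
\end{proposition}

\begin{proof}
It suffices to treat elementary moves, in disks $\Delta$ and $\Delta'$. A basic map in $\Delta$ preserves the states in $\Delta'$, so it is also defined when the tangle in $\Delta'$ is marked.

We claim that two basic maps, one in each disk, form a thin square of cubes which commutes up to an element of $G$. This is clear if one of them has type~\ref{B:isotopy} or~\ref{B:sub}. There are three other cases.
\begin{itemize}[leftmargin=*]
\item If both have type~\ref{B:state}, the two composites are isomorphisms proportional to $y\mapsto x_sx_{s'}y$, and Lemma~\ref{lem:rigid} applies.
\item If one has type~\ref{B:state} and the other is a saddle, apply~\ref{B:state} to the diagram with the extra crossing. This is a simple map of thin cubes, and it restricts to~\ref{B:state} on the two faces.
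\item If both are saddles, use a Khovanov cube of the diagram with two extra crossings.
\end{itemize}

Next, suppose that a basic map in $\Delta$ is a quasi-isomorphism for every outer diagram. It remains one when the tangle in $\Delta'$ is marked. To see this, filter by the number of $1$-resolutions in $\Delta'$. The associated graded map is a direct sum over states in $\Delta'$, and by the claim,~\ref{B:state} identifies each summand with the map for an unmarked outer diagram.

The two elementary moves now span a grid of squares which, by~\ref{T:maps}, commute up to units after realization. All of the backward arrows in the grid are equivalences, and the result follows.
\end{proof}

We turn to the pairing. Let $K$ and $L$ be disjoint diagrams in the plane, and let $\sigma$ be the split count for $L$. Consider the isomorphisms of modules
\begin{equation}\label{eq:kappa}
\Lambda(K_v)\otimes_R\Lambda(L_w)\to\Lambda(K_v\amalg L_w),\qquad y\otimes z\mapsto\xi^{\sigma(w)\deg y}\,yz.
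\end{equation}
Use them to transport the edge maps of $C(K)\otimes_RC(L)$. A merge in either diagram is carried to the corresponding merge. A split in $K$ raises $\deg y$ by one, so it acquires the factor $\xi^{\sigma(w)}$. A split in $L$ acquires no factor, because the change in $\sigma(w)$ cancels the cost of moving $x_{c'}+\xi x_{c''}$ past $y$. Every ladybug face involves only crossings of $K$ or only crossings of $L$, so the transported cube is a Khovanov cube. Thus there is an isomorphism
\[
\kappa\colon C(K)\otimes_RC(L)\to C(K\amalg L)
\]
proportional to~\eqref{eq:kappa}. By Lemma~\ref{lem:rigid}, it is unique up to $\xi$.

The composite of $\kappa$ with the quotient map from $C(K)\boxtimes C(L)$ is simple. By~\ref{T:product}, it induces
\[
\mu\colon Y(K)\otimes X(L)\to X(K\amalg L).
\]
For $\alpha\in\pi_*Y(K)$, let $\mu_\alpha=\mu\circ(\alpha\otimes\Id)$, a map from $X(L)$ to $X(K\amalg L)$. Then $\mu_\alpha$ is additive in $\alpha$, and $\mu_{\xi\alpha}=\xi\mu_\alpha$.

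\begin{proposition}\label{prop:pairing}
Let $f$ be a local map changing $K$ to $K'$, in a disk disjoint from $L$. For every $\alpha\in\pi_*Y(K)$,
\[
f\circ\mu_\alpha\doteq\mu_{f(\alpha)},
\]
where $f(\alpha)\in\pi_*Y(K')$ is computed with the coefficient functor $\Sph$.
\end{proposition}

\begin{proof}
The map $\kappa$ preserves states, so $\mu$ is also defined when $K$ contains a marked tangle. We check that each basic map $\varphi$ satisfies $\varphi\circ\kappa=u\,\kappa\circ(\varphi\otimes\Id)$ for some $u\in G$. This is clear for~\ref{B:isotopy} and~\ref{B:sub}. For~\ref{B:state}, both sides are isomorphisms proportional to
\[
y\otimes z\mapsto\xi^{\sigma(w)\deg y}\,x_syz,
\]
so Lemma~\ref{lem:rigid} applies. For a saddle, take $\kappa$ for the diagram with the extra crossing. Its restrictions to the two faces are proportional to~\eqref{eq:kappa}.

By~\ref{T:maps},~\ref{T:simple} and~\ref{T:product}, it follows that $\varphi\circ\mu\doteq\mu\circ(\varphi\otimes\Id)$. This relation passes to inverses and composites.
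\end{proof}

Let $a$ be a \emph{crossingless matching}, that is, a crossingless tangle in $\Delta$ without closed components. Fix a ray which leaves $\Delta$ and avoids the endpoints of $a$. Let $\overline a$ be the mirror image of $a$, drawn in an outer collar of $\Delta$ away from the ray. The generator $1\in\Lambda(a\cup\overline a)$ gives a class
\[
\iota\in\pi_0Y(a\cup\overline a).
\]

\begin{proposition}\label{prop:locality}
Let $f,g\colon a\loc T$ be local maps. If the classes $f(\iota),g(\iota)\in\pi_*Y(T\cup\overline a)$ differ by a unit, then $f\doteq g$. If $f(\iota)=0$, then $f_O=0$ for every $O$ and $\Phi$.
\end{proposition}

\begin{proof}
Let $a$ have $n$ arcs, and fix $O$. We may assume that $O$ meets the collar in $2n$ radial strands. Replace these strands by $\overline a$ on the inner side of the collar and a copy of $a$ on the outer side. Call the new outer diagram $O^+$. For every tangle $T'$ in $\Delta$,
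\[
T'\cup O^+=(T'\cup\overline a)\amalg L,
\]
where $L$ consists of $O$ and the outer copy of $a$. There are $n$ saddles in the collar, joining each arc of $\overline a$ to its copy, which turn $O^+$ back into $O$. Let $m$ denote their composite. By Propositions~\ref{prop:far} and~\ref{prop:pairing},
\begin{equation}\label{eq:locality}
f_O\circ m\circ\mu_\iota\doteq m\circ f_{O^+}\circ\mu_\iota\doteq m\circ\mu_{f(\iota)}.
\end{equation}

It remains to see that $m\circ\mu_\iota\colon X(L)\to X(a\cup O)$ is an equivalence. The map $\mu_\iota$ is induced by the map of cubes $z\mapsto\kappa(1\otimes z)$. At each vertex, this adds the $n$ circles of $a\cup\overline a$ without adding their variables. The saddles then merge these circles, one at a time, into circles of $L$. So at each vertex the composite is a bijection of generators, and $\Phi$ takes it to an equivalence.
\end{proof}

\section{Cobordisms}\label{sec:cobordisms}

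We now identify the classes $f(\iota)$ which arise from movie moves. Let $K$ be a diagram of the $k$-component unlink, oriented arbitrarily. By Proposition~\ref{prop:reid}, $H(K)$ is a free $R$-module of rank $2^k$, concentrated in $i=0$. Its highest quantum grading is $k$, and it has rank one there. Changing the orientation only shifts the gradings overall.

\begin{definition}
A class in $\pi_*Y(K)$ is \emph{leading} if its Hurewicz image generates the part of $H(K)$ in the highest quantum grading.
\end{definition}

The spectrum $Y(K)$ is finite and has homology in one degree, so the Hurewicz map is an isomorphism in that degree. Hence any two leading classes differ by a unit. The class $\iota$ is leading.

\begin{lemma}\label{lem:leading}
Planar isotopies, Reidemeister moves and births take leading classes to leading classes. So does a saddle from $K_0$ to $K_1$, provided that $K_0$, $K_1$ and the diagram $K^+$ with the extra crossing all represent unlinks, and $K_1$ has one component fewer than $K_0$.
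\end{lemma}

\begin{proof}
Isotopies and Reidemeister moves induce homogeneous isomorphisms on homology. A birth identifies $H(K)$ with the higher of the two shifted copies of $H(K)$ that make up the new homology.

For the saddle, let $K_0$ have $k$ components. The saddle joins two of them, so we may orient $K_0$ and $K_1$ compatibly with it. Then the map $H(K_0)\to H(K_1)$ preserves $i$ and lowers $j$ by one. By the long exact sequence, its kernel and cokernel are the groups of $H(K^+)$ in two adjacent homological degrees. The kernel is nonzero, by a comparison of ranks. Since $H(K^+)$ lies in one degree, the cokernel is zero. So the rank one module in quantum grading $k$ maps onto the rank one module in quantum grading $k-1$.
\end{proof}

Call a tangle \emph{trivial} if it can be carried to a crossingless matching by an isotopy which is allowed to move the endpoints on the boundary sphere. Write $\overline T$ for the reflection of $T$ in that sphere.

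\begin{lemma}\label{lem:criterion}
Let $T$ be a diagram of a trivial tangle. Let $f,g\colon T\loc T'$ be composites of planar isotopies, Reidemeister moves, births and saddles. Suppose that for each saddle $T_0\to T_1$ which occurs, the links
\[
T_0\cup\overline T,\qquad T_1\cup\overline T,\qquad T^+\cup\overline T
\]
are unlinks, and that the second has one component fewer than the first. Then $f\doteq g$.
\end{lemma}

\begin{proof}
There is a braid $\beta$, drawn in an outer collar of the disk, so that $\beta T$ is isotopic rel boundary to a crossingless matching $a$. Let $r\colon a\loc\beta T$ be a sequence of Reidemeister moves, and regard $f$ and $g$ as local maps $\beta T\loc\beta T'$ in the enlarged disk. For each frame $T_0$ of either movie, $\beta T_0\cup\overline a$ is a diagram of the link $T_0\cup\overline T$, because $\beta$ cancels against its reflection. By Lemma~\ref{lem:leading}, both $fr(\iota)$ and $gr(\iota)$ are leading. By Proposition~\ref{prop:locality}, $fr\doteq gr$.

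Since $r$ induces equivalences, $f_O\doteq g_O$ whenever $O$ begins with $\beta$. An arbitrary $O$ can be changed to $\beta\beta^{-1}O$ by Reidemeister II moves outside the original disk. These induce equivalences, which commute with $f$ and $g$ up to units by Proposition~\ref{prop:far}.
\end{proof}

In particular, any two sequences of Reidemeister moves between the same two diagrams of a trivial tangle agree up to a unit. So the Reidemeister maps are independent of the choices made in Section~\ref{sec:local}.

A \emph{movie} of a cobordism $\Sigma$ is a presentation of $\Sigma$ as a sequence of planar isotopies, Reidemeister moves, births, deaths and saddles. Composing the maps for its steps gives a map $X(\Sigma)$. By the theorem of Carter and Saito~\cite{CS}, two movies present cobordisms which are isotopic rel boundary if and only if they are related by planar isotopies, exchanges of events in disjoint disks, and fifteen local movie moves with their variants. No orientation is involved. We number the moves MM1--MM15 as in~\cite[Section~8]{BN}; see also~\cite{MW}.

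\begin{theorem}\label{thm:main}
Let $\Sigma\subset\RR^3\times[0,1]$ be a smooth cobordism, not necessarily orientable, between links with diagrams $D$ and $D'$. For every coefficient functor, the homotopy class of
\[
X(\Sigma)\colon X(D)\to X(D')
\]
depends only on the isotopy class of $\Sigma$ rel boundary, up to multiplication by $\pm1$ or $\pm\xi$. Product cobordisms induce the identity, and $X(\Sigma'\circ\Sigma)\doteq X(\Sigma')\circ X(\Sigma)$.

In particular, an oriented cobordism induces maps of odd Khovanov spectra
\[
\X_o(\Sigma)\colon\X_o^{j+\chi(\Sigma)}(D')\to\X_o^j(D),
\]
which are isotopy invariants up to homotopy and a unit independent of $j$.
\end{theorem}

\begin{proof}
The statements about products and composition hold by definition. For an oriented movie, Reidemeister moves preserve both gradings, while each Morse move preserves $i$ and changes $j$ by its Euler characteristic. This gives the stated grading shift.

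It remains to check the Carter--Saito moves. All of our constructions are natural for planar isotopies, and exchanges of distant events are covered by Proposition~\ref{prop:far}. The fifteen local moves fall into five groups. The last five moves must be read in both time directions.

\emph{MM1--MM10.} Both sides are sequences of Reidemeister moves starting at a trivial tangle, so Lemma~\ref{lem:criterion} applies.

\emph{MM11, MM12 and MM14, in the direction containing births.} In MM12 and MM14, each side is a birth followed by a Reidemeister move, starting from the empty tangle or a single arc. In MM11, one side is constant, and on the other a circle is born and merged with an arc. For this saddle, $T^+$ is an arc with a kink. In each case Lemma~\ref{lem:criterion} applies.

\emph{MM13 and MM15, in both directions.} Each side consists of one Reidemeister move and one saddle $T_0\to T_1$. So the first frame $T$ is isotopic to $T_0$.

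In MM13, the saddle joins the loop of a kink to a second arc, or is the reverse of such a saddle. The tangle $T^+$ is a row of two crossings. Thus $T_0$ and $T_1$ are rational tangles of slopes $\infty$ and $\pm1$, in some order, and $T^+$ has slope $0$ or $\pm2$, with the same sign. In MM15, one strand lies entirely above or entirely below the other two. On those two strands, $T_0$ and $T_1$ have slopes $0$ and $\infty$, in some order, and $T^+$ has slope $\pm1$. The extra strand contributes a split unknot to each union with $\overline T$.

In both moves, $T$ is trivial and the three slopes are pairwise at distance one. The union of a rational tangle with its own reflection is the two-component unlink. Its union with the reflection of a rational tangle at distance one is the unknot. So Lemma~\ref{lem:criterion} applies.

\emph{MM11, in the direction containing a death.} One side is constant. On the other, a circle $c$ splits off an arc $a$ and then dies. On the closure $a\cup\overline a$, up to units, this acts by
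\[
1\mapsto x_c+\xi x_a\mapsto1,
\]
where $x_a$ is the variable of the circle containing $a$. So the two sides agree by Proposition~\ref{prop:locality}.

\emph{MM12 and MM14, in the direction containing deaths.} Let $a$ be the last frame, which is empty or a single arc. Each side is a Reidemeister move to a crossingless tangle $a\amalg c$ or $a\amalg c'$, followed by the death $\delta$ of $c$ or the death $\delta'$ of $c'$. After inverting the first Reidemeister move, we must compare $\delta$ with $\delta'E$, where $E\colon a\amalg c\loc a\amalg c'$ is a composite of Reidemeister moves. By Example~\ref{ex:birth}, it suffices to show that
\begin{equation}\label{eq:death}
\delta'Eb_1=0\qquad\text{and}\qquad\delta'Eb_x\doteq\Id.
\end{equation}

Close up with $\overline a$. Then $E$ induces an isomorphism between the modules $\Lambda$ of two crossingless unlinks, and it preserves the quantum grading. So $E(1)$ is a unit, and $\delta'Eb_1(\iota)=0$. If $a$ is empty, then also $E(x_c)$ is a unit multiple of $x_{c'}$. If $a$ is an arc, then multiplication by $x_a$ is induced by a local map outside the disk, namely $b_x$ followed by a merge with $\overline a$. By Proposition~\ref{prop:far}, $E(x_a)$ is therefore a unit multiple of $x_a$. Since $E$ is invertible, it follows that
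\[
E(x_c)=ux_{c'}+px_a
\]
with $u$ a unit and $p\in R$. In either case $\delta'Eb_x(\iota)$ is a unit multiple of $\iota$. Now Proposition~\ref{prop:locality} gives~\eqref{eq:death}.
\end{proof}

\begin{remark}
Taking $\Phi=\Phi_0^t$ recovers the theorem of~\cite{LLS22} for links. Taking $\Phi(U)=\Z[U]$ gives functoriality of unified and odd Khovanov homology, proved for oriented cobordisms in~\cite{MW}, and extends it to non-orientable ones.
\end{remark}

\begin{remark}
One could define the death map by $y+y'x_c\mapsto y'$ instead. Within one quantum grading, $\deg y'-\sigma(v)$ is constant. So this convention changes the map only by a power of $\xi$ depending on $j$, and Theorem~\ref{thm:main} holds for it in each quantum grading.
\end{remark}

\section{The involution}\label{sec:involution}

For the even spectrum and for odd homology, the four units reduce to a sign. We show that for the odd spectrum they do not. The computation compares two isomorphisms on the same square of correspondences, as in~\cite[Section~5]{LLS17}.

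Let $V\colon G\to G$ be the correspondence with matrix $1+\xi$, and let $M$ be the cofiber of $\Phi_1(V)$. The map $\Phi_1(V)$ is a self-map of $S^0$ of degree zero, so $M\simeq S^0\vee S^1$.

\begin{lemma}\label{lem:eta}
The self-map $1+\xi$ of $M$ is the composite
\[
M\to S^1\xrightarrow{\ \eta\ }S^0\to M,
\]
where $\eta$ is the Hopf map and the outer maps are those of the cofiber sequence.
\end{lemma}

\begin{proof}
The self-map is induced by the naturality square of the endomorphism $1+\xi$ of the identity of $\B_\xi$, evaluated on $V$. All four sides of this square are $V$. The orbits of either composite are indexed by pairs in $G\times G$, recording the first and second steps. The isomorphism filling the square exchanges the two coordinates.

Fill the square with the identity isomorphism instead. As a map of arrows, it then factors through the identity arrow of $G$, so it induces zero on $M$. The two fillings differ by transposing the orbits indexed by $(1,\xi)$ and $(\xi,1)$, which have the same matrix $\xi$. Under $\Sph$, the transposition of a two-element correspondence gives the loop $\eta\in\pi_1(S^0)$; this is the Barratt--Priddy--Quillen identification of $\pi_1(S^0)$ with the sign of a permutation. By~\eqref{eq:linear}, the two homotopies filling the realized square differ by $\pm\eta=\eta$. Changing the homotopy by a loop changes the induced map of cofibers by exactly the displayed composite.
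\end{proof}

\begin{theorem}\label{thm:sharp}
Let $D$ be the standard diagram of the right-handed trefoil.
\begin{enumerate}[leftmargin=*]
\item The self-map $1+\xi$ of $\X_o^7(D)$ is not null-homotopic. Hence the union of the product cobordism on $D$ with a distant unknotted torus induces an essential map of odd Khovanov spectra, although it induces zero on odd Khovanov homology.
\item It is impossible to choose, for each isotopy class of oriented cobordisms, one of the maps $\X_o(\Sigma)$ of Theorem~\ref{thm:main} so that composition is preserved up to sign.
\end{enumerate}
\end{theorem}

\begin{proof}
In quantum grading $7$, the generators are the three variables $x_i$ at the top vertex, the element $1$ at each of the three adjacent vertices, and their multiples by $\xi$. After rescaling by elements of $G$, the three edges send $1$ to $x_i+\xi x_{i+1}$, for $i\in\Z/3$. Transposing and renumbering, $\X_o^7(D)$ is the double suspension of the cofiber $M'$ of $\Phi_1(V')$, where $V'$ is the correspondence between sets of three orbits with matrix
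\[
p_i\mapsto q_i+\xi q_{i+1}.
\]
This identification is natural, so it commutes with $\xi$.

Sending every $p_i$ to one generator and every $q_i$ to one generator is a simple map $V'\to V$. It induces a map $\varphi\colon M'\to M$ commuting with $\xi$. At $\xi=-1$, the sum $p_1+p_2+p_3$ lies in the kernel of the matrix of $V'$. It therefore lifts to a class $\gamma\in\pi_1(M')$, and the projection of $\varphi(\gamma)$ to $S^1$ has degree three. By Lemma~\ref{lem:eta},
\[
\varphi\bigl((1+\xi)\gamma\bigr)=(1+\xi)\varphi(\gamma)=3\eta\neq0
\]
in the summand $\pi_1(S^0)$ of $\pi_1(M)$. So $1+\xi$ is essential on $M'$.

An unknotted torus is a local map $\varnothing\loc\varnothing$ consisting of a birth, a split, a merge and a death. It takes $\iota$ to $(1+\xi)\iota$, up to a unit. By~\eqref{eq:locality}, it acts on every diagram by $1+\xi$, up to a unit. This proves the first part.

For the second part, let $D_2$ be the union of $D$ with two small circles, side by side and oriented in the same way. Let $b\colon D\to D_2$ be the two births, let $\delta\colon D_2\to D$ be the two deaths, and let $\tau\colon D_2\to D_2$ be a planar isotopy exchanging the circles. The cobordism $\tau b$ is isotopic to $b$, and $\delta\tau$ is isotopic to $\delta$.

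Give $D_2$ the cochain $\epsilon$ of $D$, and represent $\tau$ by the automorphism of $C(D_2)$ which exchanges the two new variables $x_c$ and $x_{c'}$. The image of $b$ involves neither variable, while $\delta$ takes the coefficient of $x_cx_{c'}$. So, as maps of cubes,
\[
\tau b=b,\qquad\delta\tau=\xi\delta.
\]
Suppose that there were choices as in the statement, and let $u\tau$ be the chosen representative of $\tau$. The two isotopies give $ub\simeq\pm b$ and $u\xi\delta\simeq\pm\delta$. The maps $b$ and $\delta$ are the inclusion of, and the projection to, a direct summand isomorphic to $C(D)$, so we may cancel them. Thus both $u$ and $u\xi$ are homotopic to $\pm1$ on $\X_o(D)$, and hence so is $\xi$. But on $\X_o^7(D)$ we have $\xi\not\simeq-1$ by the first part, and $\xi\not\simeq1$ because $\xi$ acts by $-1$ on the nonzero free homology. This is a contradiction.
\end{proof}

\section{Some questions}

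Proposition~\ref{prop:locality} says that a crossingless matching behaves like a free module over an arc algebra, although we have not constructed any such algebra.

\begin{question}
Is there a spectral refinement of the odd tangle invariant of~\cite{NP}, with a gluing theorem that recovers $\X_o$?
\end{question}

Our argument produces homotopies for the movie moves, but does not compare different ones. For the even spectrum, the analogue of the next question is raised in~\cite[Section~3.4]{LS18}.

\begin{question}
Does Theorem~\ref{thm:main} lift to a homotopy coherent functor, after suitably decorating the cobordisms?
\end{question}

Finally, Theorem~\ref{thm:sharp} shows that the maps $\X_o(\Sigma)$ carry information that the maps on odd homology do not. In that example the extra information is still visible in the unified complex.

\begin{question}
Are there two homeomorphic cobordisms which induce the same map on unified Khovanov homology, up to a unit, but are distinguished by $\X_o$?
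\end{question}

\end{document}
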